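\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,dsfont,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\1}{\mathds{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand\dotprod[2]{\langle #1 , #2 \rangle}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title{Equidecomposable polyhedra and Riesz bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Riesz bases, Polyhedra, Equidecomposability}

\begin{abstract}
Let $S$ be a polyhedron in $\br^3$, possibly non-convex or disconnected, which is equidecomposable with a cube by translations. We prove that $S$ has a Riesz basis of exponentials, provided that it is locally convex at the vertices of its convex hull. This includes every finite union of disjoint closed parallelepipeds, of arbitrary sizes and orientations.
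\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $S\subset\br^d$ be a bounded set of positive measure. For $f\in L^2(S)$ write
\[
\hat f(\xi)=\int f(x)\,e(\dotprod{\xi}{x})\,dx,\qquad e(t)=e^{2\pi i t}.
\]
The exponentials $e_\lambda(x)=e(\dotprod{\lambda}{x})$, $\lambda\in\Lambda$, form a \emph{Riesz basis} for $S$ when $f\mapsto\hat f|_\Lambda$ is an isomorphism of $L^2(S)$ onto $\ell^2(\Lambda)$.

Grepstad and Lev \cite{GL14} constructed such a basis for Riemann measurable sets which multi-tile with a lattice, that is, whose translates almost all contain the same number of lattice points. Kolountzakis \cite{Kol} gave another proof, valid for all bounded multi-tiles, and bounded remainder sets were treated in \cite{GL18}.

Two classes of polytopes are known to have Riesz bases with no arithmetic condition. One consists of the zonotopes, by a theorem of Debernardi and Lev \cite{DL}. The other is given by the following result, in which a \emph{box} means a product of intervals.

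\begin{theorem*}[Kozma and Nitzan \cite{KN15,KN16}]
Every finite union of boxes in $\br^d$ has a Riesz basis of exponentials. If it lies in $[0,1]^d$, the frequencies can be taken from $\bz^d$.
\end{theorem*}

\subsection{}
Not every set has a Riesz basis. The first example was found by Kozma, Nitzan and Olevskii \cite{KNO}, and recently Ortega-Cerd\`a \cite{OC} and Wan \cite{Wan} showed that balls and triangles have none. One is thus led to ask which polytopes do. The results above leave this open, for instance, for unions of boxes which have been rotated independently of each other.

A natural condition is provided by Hadwiger's invariants. By a \emph{polyhedron} we mean a finite union of compact convex polytopes in $\br^3$ with non-empty interiors. Given a plane $V$ and a line $L\subset V$, put
\[
H_V(S)=\sum_{F\parallel V}\varepsilon_F|F|,\qquad
H_{V,L}(S)=\sum_{F\parallel V}\varepsilon_F\sum_{E\subset F,\ E\parallel L}\varepsilon_{F,E}|E| .
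\]
Here $F$ runs over facets and $E$ over their edges. The sign $\varepsilon_F$ records on which side of $F$ the set $S$ lies, and $\varepsilon_{F,E}$ on which side of $E$ the facet $F$ lies. These quantities are additive and invariant under translations. We call $S$ \emph{balanced} if they all vanish. Hadwiger \cite{Had} proved that this happens exactly when $S$ can be cut into finitely many polyhedra and reassembled, by translations, into a cube.

\subsection{}
Our result is the following.

\begin{theorem}\label{thm:main}
Let $S\subset\br^3$ be a balanced polyhedron. Suppose that each vertex of $\conv S$ has a neighbourhood whose intersection with $S$ is convex. Then $S$ has a Riesz basis of exponentials.
\end{theorem}

The second assumption is automatic if all vertices of $S$ are trihedral, or if $S$ is a union of disjoint convex polytopes. As zonotopes are balanced, we obtain:

\begin{corollary}
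Any finite union of pairwise disjoint closed parallelepipeds, or more generally zonotopes, in $\br^3$ has a Riesz basis of exponentials.
\end{corollary}

The theorem also applies to a cube with arbitrarily rotated cubical cavities. The components of $S$ need not be balanced separately. For example, if $T$ is a triangle and $c>0$, one may take disjoint translates of the prisms $T\times[0,c]$ and $(-cT)\times[0,1]$.

Our construction resembles that of \cite{GL14}. There a cluster of frequencies is attached to each point of the dual lattice, its position varies quasi-periodically with that point, and the conclusion is drawn from a lattice point count and equidistribution. We let the shape of the cluster vary as well. For a multi-tile the count is constant. For a large dilate $NS$ of a balanced polyhedron it is a step function of bounded complexity, up to an error $o(N^2)$, and we show that the clusters have enough freedom to absorb this error. This takes the place of the duality principle and Avdonin's theorem in \cite{GL14}.

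We borrow the generic shifts of \cite{Kol}, the passage to unions and intersections of \cite{KN15,KN16}, and the splitting off of a trigonometric factor used, following Walnut, in \cite{DL}.

\section{Proof}

\subsection{}
Sets are considered up to measure zero, and $\pm R$ stands for $R\cup(-R)$. A polyhedron $S$ is \emph{framed} if $S\subset\Omega$ and $S$ coincides with $\Omega$ near every vertex of $\Omega$, where $\Omega$ is either a convex polytope or the union of two translates of a parallelepiped at positive distance. We say that $S$ \emph{reduces} to $S'$ if the existence of a Riesz basis of exponentials for $S'$ implies the same for $S$.

\begin{lemma}\label{lem:step}
\textup{(i)} A polyhedron as in Theorem \ref{thm:main} reduces to a framed, balanced one.

\textup{(ii)} A framed, balanced polyhedron with more than three facet directions reduces to a framed, balanced one with fewer facet directions.
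\end{lemma}

A polyhedron with three facet directions is a linear image of a union of boxes. So Theorem \ref{thm:main} follows from Lemma \ref{lem:step} and the Kozma--Nitzan theorem. We prove the two parts of the lemma together.

\subsection{}
A polyhedron in $\bt^3=\br^3/\bz^3$ is \emph{good} if it is empty or has a Riesz basis with frequencies in $\bz^3$. Finite unions of boxes are good. By an automorphism of $\bt^3$, so are the \emph{slabs} $\{x:\dotprod{\nu}{x}\in E\}$, where $\nu\in\bz^3$ is primitive and $E\subset\bt$ is a finite union of arcs.

A \emph{system} consists of polyhedra $A_1,\dots,A_M\subset\bt^3$, called \emph{layers}, and a polyhedron $A_0\subset\br^3$ of diameter less than $1$, called the \emph{core}. We regard the core also as a subset of $\bt^3$. The complement of a layer is its \emph{hole}. Empty layers may always be adjoined.

A \emph{solution} of the system consists of a uniformly discrete set $\Sigma\subset\br^3$, sets $\Lambda_j\subset\bz^3$, and matrices $G(\lambda)$, $\lambda\in\bz^3$, such that
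\begin{equation}\label{eq:sol}
f=(f_j)\longmapsto\Big(\hat f_0|_\Sigma,\ \big((G\hat f)_j|_{\Lambda_j}\big)_{j\geq1}\Big)
\end{equation}
is an isomorphism of $\bigoplus_{j\geq0}L^2(A_j)$ onto $\ell^2(\Sigma)\oplus\bigoplus_{j\geq1}\ell^2(\Lambda_j)$. Here $G$ is given as a product of \emph{factors}. A factor is a real matrix function of $\lambda$, bounded together with its inverse, which acts only on a fixed set of coordinates. The number of these coordinates is its \emph{size}. The \emph{cost} of the solution is $M$ plus the sum of the sizes, and its \emph{width} is the largest size.

We say that one system may be \emph{replaced} by another if each solution of the second gives a solution of the first, with one more factor acting on the members involved. Consecutive replacements which involve $k$ members in all require just one factor of size $k$. Good layers may be discarded.

\begin{lemma}\label{lem:moves}
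The following replacements are allowed, where $j\neq0$ and $i\neq j$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{m:sort} $A_i,A_j$ by $A_i\cap A_j$, $A_i\cup A_j$.
\item\label{m:shift} Two layers equal to $A$ by $(A+s)\cup(A-s)$ and $(A+s)\cap(A-s)$.
\item\label{m:kill} Let each of the polyhedra $R$ and $R+s$ be disjoint from its reflection, and let $\varphi:\pm R\to\pm(R+s)$ be the odd map equal to $x+s$ on $R$. Let $B,B'$ be, in either order, $A_i$ and the hole of $A_j$. If $B\subset\pm R$ and $B'$ is disjoint from $\pm(R-s)$, then $B,B'$ may be replaced by $B\setminus\varphi^{-1}(B')$ and $B'\setminus\varphi(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Isomorphisms form an open set. So it suffices to find, for small $\varepsilon$, an isomorphism $u\mapsto f$ from the new space onto the old one and a factor $G_\varepsilon$ such that $G_\varepsilon\hat f-\hat u$ and $f_0-u_0$ have norm $O(\varepsilon\|u\|)$.

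Let $T$ be the Fourier multiplier with symbol $1$ in case \ref{m:sort}, and $2\cos2\pi\dotprod{\lambda}{s}$ in case \ref{m:kill}. Denote the new sets by $A_i',A_j'$, and the hole of $A_j$ by $H$. The operator $\1_HT$ vanishes on $L^2(A_i')$ and maps $L^2(A_i\setminus A_i')$ isometrically onto $L^2(A_j'\setminus A_j)$. Let $Y$ be the inverse isometry, and put
\[
f_i=u_i+\varepsilon Y(\1_Hu_j),\qquad f_j=\1_{A_j}(u_j-\varepsilon^{-1}Tf_i).
\]
Then $f_j+\varepsilon^{-1}Tf_i=u_j$, and the left-hand side defines the factor.

For \ref{m:shift}, rotation by the angle $2\pi\dotprod{\lambda}{s}$ maps $L^2(A)^2$ onto the space of pairs $\big(\frac{g_++g_-}2,\frac{g_+-g_-}{2i}\big)$ with $g_\pm\in L^2(A\pm s)$. Follow it by multiplying the second coordinate by $\varepsilon$, and take
\[
g_+=2\cdot\1_{A+s}u_1+iu_2/\varepsilon,\qquad g_-=2\cdot\1_{(A-s)\setminus(A+s)}u_1-iu_2/\varepsilon. \qedhere
\]
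\end{proof}

We call $\varphi$ an \emph{odd translation}. Repeated use of \ref{m:sort} \emph{sorts} a family of layers, replacing them by the sets $\{\sum\1_{A_j}\geq k\}$.

A \emph{circuit} is an operator between powers of $L^2(\bt^3)$ formed, by sums and compositions, from bounded real Fourier multipliers and multiplications by indicators $\1_Y$. The sets $Y$ are its \emph{masks}, and the number of operations is its \emph{length}. A \emph{spectral subspace} of $L^2(\bt^3)$ is one spanned by exponentials.

\begin{lemma}\label{lem:circuit}
Let $A_1,\dots,A_k$ be layers, and suppose that a circuit maps $\bigoplus L^2(A_i)$ isomorphically onto the direct sum of spaces $L^2(A_j')$ and spectral subspaces. Suppose that for each use of a mask $Y$ the system has two further layers, $Y$ and its complement. Then all these layers may be replaced by the $A_j'$.
\end{lemma}

\begin{proof}
Let $q_l,q_l'$ be the functions on the $l$-th mask and on its complement. Run the circuit with $q_l$ substituted for the output of that mask, and let $g_l$ be its input. The new factor replaces $q_l'$ by $r_l=q_l+q_l'-g_l$, and writes the final outputs in adjoined empty layers.

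The functions $r_l$ range freely over $L^2(\bt^3)$, and we sample them on all of $\bz^3$. When they vanish, the outputs are those of the circuit. We sample each spectral subspace on its spectrum, use the given solution on the other outputs and the rest of the system, and take no samples of the inputs or of the $q_l$. The resulting map is triangular with invertible diagonal.
\end{proof}

\subsection{}
We next express a solution by local equations on a grid. Let $p$ be a multiple of $3$, and
\[
\cN=\{\alpha\in\bz_{\geq0}^3:|\alpha|\leq p\},\qquad|\alpha|=\alpha_1+\alpha_2+\alpha_3,\qquad\alpha^0=(p/3,p/3,p/3).
\]
Let $\alpha^1,\dots,\alpha^M$ be, in any order, $M$ further points with $|\alpha|=p$ which are nearest to $\alpha^0$. We call $\alpha^0,\dots,\alpha^M$ the \emph{terminals}. An \emph{elementary equation} in unknowns $(u_\alpha)_{\alpha\in\cN}$ is one of the form
\begin{equation}\label{eq:elem}
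\sum_{\alpha\in\sigma}t^\alpha u_\alpha=0,\qquad t\in(\br\setminus\{0\})^3,
\end{equation}
where $\sigma\subset\cN$ is a point, or the vertex set of a unit edge or a unit square.

Given a solution, let $\mathcal K_\lambda$ be the space of $u\in\br^{M+1}$ such that $(G(\lambda)u)_j=0$ whenever $\lambda\in\Lambda_j$. Here $u$ is extended by zero to the adjoined layers.

\begin{lemma}\label{lem:net}
Let the solution have cost $n$ and width $k$, and let $p\geq C_0(\sqrt n+k^2)$, where $C_0$ is a large absolute constant. Then for each $\lambda$ there are elementary equations whose solution space is mapped bijectively onto $\mathcal K_\lambda$ by restriction to the terminals.
\end{lemma}

\begin{proof}
Elementary equations can set an unknown to zero, and make two neighbouring unknowns proportional with any nonzero ratio. If one corner of a square is set to zero, they can impose any relation with nonzero coefficients on the other three. Think of a tree of points whose unknowns are equated as a wire.

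A factor of size $r$ is a product of $O(r^2)$ rescalings and additions of a multiple of a coordinate to an adjacent one. It is therefore computed by wires in a brick of dimensions $O(r)\times O(1)\times O(r^2)$, with inputs and outputs on the bottom. Place these bricks side by side, next to vertical wires descending from the terminals. All loose ends then lie in a horizontal square array of side $m=O(\sqrt n+k)$, and must be joined in prescribed pairs.

This can be done in a cube of side $O(m)$, in the manner of Kolmogorov and Barzdin \cite{KB}. First spread the array to spacing $2$. By Hall's theorem, any permutation of it is a product of three which preserve rows, columns and rows respectively. A permutation of one row is realized in two adjacent vertical planes, by giving each wire its own depth for the horizontal part. So partners can be brought next to each other and joined.

Finally, set to zero the inputs of the adjoined layers, the outputs $j$ with $\lambda\in\Lambda_j$, and all unused unknowns.
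\end{proof}

\subsection{}\label{ss:red}
We now associate a system with a large dilate of $S$. Let a linear functional attain its minimum and maximum on $S$ only at $a_0$ and $b_0$. Choose disjoint open balls $B_-,B_+$ about these points in which $S$ is convex.

\begin{lemma}\label{lem:contact}
There are $a,b\in S$ arbitrarily close to $a_0,b_0$, and convex cones $K,K'$, such that $S=a+K$ near $a$, $S=b-K'$ near $b$, $K\cap(-K')=\{0\}$, and $K\cap K'$ has non-empty interior.
\end{lemma}

\begin{proof}
Let $K_0,K_0'$ be the cones belonging to $a_0,b_0$. If their interiors meet, take $a=a_0$, $b=b_0$. Otherwise their sections by a level plane of the functional are convex polygons with disjoint interiors. The convex hull of these polygons has an edge $[x,x']$ with $x\in K_0$ and $x'\in K_0'$. It spans a plane $W$ which has both cones on the same side. Let $t>0$ be small.

If each polygon meets this edge in one point, take $a=a_0+tx$ and $b=b_0-tx'$. Then $K,K'$ are dihedral angles on the same side of $W$ which meet $W$ in two different lines, and the assertion follows.

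Otherwise we may suppose that the first polygon meets the edge in a segment. Then $x\notin K_0'$. Take $a=a_0+tx$ and $b=b_0$. Now $K\cap W$ is a half-plane containing $(K'\cap W)\setminus\{0\}$ in its relative interior, and the assertion follows again.
\end{proof}

Put $d=b-a$. We take $a,b$ so close to $a_0,b_0$ that $x,x+d\in\conv S$ implies $x\in B_-$ and $x+d\in B_+$. Suppose that $N$ is a large real number such that
\begin{equation}\label{eq:jam}
Nd=v+\delta,\qquad v\in\bz^3,\quad\delta\in\inter(K+K'),
\end{equation}
where $\delta$ is so small that the convex polytope
\[
C=Na+\big(K\cap(\delta-K')\big)
\]
lies within $10^{-4}$ of $Na$. On $\bt^3$ define
\[
n(x)=\sum_{m\in\bz^3}\1_{NS\setminus C}(x+m),\qquad A_j=\{n\geq j\}.
\]

\begin{lemma}\label{lem:red}
There is $\kappa>0$, uniform under small linear perturbations of $S$, with the following property for large $N$. Let $J\subset(\min n,\max n]$ be a set of integers such that $A_j$ is good for $j\notin J$. If the system with core $C$ and layers $A_j$, $j\in J$, has a solution of cost at most $\kappa N^2$ and width at most $N^{1/3}$, then $NS$ has a Riesz basis of exponentials.
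\end{lemma}

\begin{proof}
Take $p$ of order $\sqrt\kappa N$ such that Lemma \ref{lem:net} applies. Let $D\subset K\cap K'$ consist of the origin and the points of a lattice cube of side $p+2$, at distance $O(p)$ from the origin. We view Laurent polynomials in $z$ also as functions of $\zeta$, where $z_i=e(\zeta_i)$.

Let $\mathcal Q$ be the space of Laurent polynomials supported in $D$ whose Taylor polynomial of order $p$ at $\zeta=0$ is a multiple of $\zeta^{\alpha^0}$. Consider the linear system
\[
P(z)=Q(z)+z^vQ'(1/z),\qquad Q,Q'\in\mathcal Q.
\]
Up to a common monomial factor it contains all $(z_i-1)^{p+1}$ and $z_j(z_i-1)^{p+1}$. So on $(\mathbb C^*)^3\setminus\{(1,1,1)\}$ it has no base points and defines a map with three-dimensional image. By Bertini's theorem \cite[Theorem 6.3]{Jou}, the general member of such a system is reduced and irreducible. In general, also, $Q$ has a nonzero constant term and $P$ has a nonzero coefficient of $\zeta^{\alpha^0}$.

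The members in which $Q'$ has the conjugate coefficients of $Q$ are Zariski dense, so we can fix a general $P$ of this kind. Then $z^{-v/2}P$ is real for real $\zeta$ and has mean zero, so it changes sign. Hence the real zeros $\zeta$ of $P$ form a two-dimensional set, which is Zariski dense in the surface $\{P=0\}$.

For $x\in[0,1)^3$ let $X(x)=\{m\in\bz^3:x+m\in NS\}$. Suppose that a multiple $Pg$ is supported in $X(x)$, and let $m$ be in the support of $g$. Newton polytopes add under multiplication, so $x+m$ and $x+m+v$ lie in $\conv NS$. If $\kappa$ is small, the two summands of $Pg$ are therefore supported in the disjoint convex sets $N(S\cap B_\mp)-x$. Applying the same fact to each summand gives $x+m\in C$. Conversely, if $x+m\in C$ then $z^mP$ is supported in $X(x)$, since $D\subset K\cap K'$. Thus the polynomials supported in $X(x)$, taken modulo multiples of $P$, form a space $\mathcal P_x$ of dimension $n(x)$.

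The Taylor coefficients with indices in $\cN\setminus\{\alpha^0\}$ are functionals on $\mathcal P_x$. They are independent, because $X(x)$ contains a lattice cube of side $p$. Give them the weights
\[
\psi(\alpha)=A|\alpha|-\|\alpha-\alpha^*\|^2,
\]
where $A$ is large and $\alpha^*$ is a generic point near $\alpha^0$. The heaviest index is $\alpha^0$, and we take the next $M=\#J$ as the other terminals.

Form a list of functionals $L_1,\dots,L_{\max n}$ as follows. The non-terminal coefficients come first, and the terminals other than $\alpha^0$ occupy the places $j\in J$, all in order of increasing weight. Each remaining place gets the evaluation at a real zero $\zeta^j$ of $P$. By the Nullstellensatz such evaluations span the dual of $\mathcal P_x$. There are finitely many sets $X(x)$ and the surface is irreducible. Hence, for generic $\zeta^j$, the functionals $L_1,\dots,L_{n(x)}$ are a basis of this dual for almost every $x$. Append the coefficient $L_\infty$ of $\zeta^{\alpha^0}$, and put $A_\infty=C$.

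For $f\in L^2(NS)$ let
\[
\Phi_x(\zeta)=\sum_mf(x+m)\,e(\dotprod{\zeta}{x+m}),\qquad g_j(x)=L_j\Phi_x .
\]
Then $\hat f(\lambda+\zeta)=\int_{\bt^3}\Phi_x(\zeta)e_\lambda(x)\,dx$ for $\lambda\in\bz^3$. The factor $e(\dotprod{\zeta}{x})$ in $\Phi_x$ changes our functionals by a triangular matrix, bounded together with its inverse. So $f\mapsto(g_j|_{A_j})$ is an isomorphism onto $\bigoplus L^2(A_j)$. Outside $A_j$, the function $g_j$ is a combination with bounded coefficients of the $g_i|_{A_i}$, $i<j$. If only $h=g_\infty|_C$ is nonzero, then $\hat f$ is a constant multiple of $P\hat h$.

Perturbing the solution, we may assume that its factors take finitely many values. Moving the points of $\Sigma$ by at most $\varepsilon$ changes \eqref{eq:sol} by $O(\varepsilon)$ (see \cite[Section 4.3]{OU}), so we may also assume that $\inf_\Sigma|P|>0$. For each $\lambda$ choose an independent set of equations from Lemma \ref{lem:net}, using finitely many such sets in all.

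Extend the weights to an increasing sequence $\psi_j$ along the whole list. Substitute $g_j|_{A_j}=r^{\psi_j}f_j$, and let $r\to\infty$. Then $r^{-\psi_j}g_j\to f_j$ in operator norm. We sample $\hat f$ at three kinds of points.

First, if $L_j$ is an evaluation, we use $\zeta^j+\Lambda_j'$, where $\Lambda_j'\subset\bz^3$ gives a Riesz basis for the good set $A_j$. After normalization these samples tend to $\hat f_j|_{\Lambda_j'}$. Second, we use $\Sigma$. After division by $P$ and normalization these samples tend to $\hat f_\infty|_\Sigma$. Third, for each equation \eqref{eq:elem} belonging to $\lambda$ we use the point $\lambda+\zeta$, where
\[
\zeta_i=t_i\,r^{-A+2(y_i-\alpha^*_i)}
\]
and $y$ is the centre of $\sigma$. We have
\[
\zeta^\alpha r^{\psi(\alpha)}=t^\alpha\,r^{\|y\|^2-\|\alpha^*\|^2-\|\alpha-y\|^2},
\]
while the Taylor remainder of order $p+1$ has norm $O(r^{-A+O(p^2)})$. The points of $\cN$ nearest to $y$ are those of $\sigma$. So for large $A$ the normalized samples tend to $\sum_{\alpha\in\sigma}t^\alpha\hat f_\alpha(\lambda)$, where $f_\alpha$ is the function at the place of $\alpha$ in the list.

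For non-terminal $\alpha$, the function $f_\alpha$ ranges over all of $L^2(\bt^3)$. The equations at $\lambda$ are equivalent to those of $\mathcal K_\lambda$, together with formulas expressing each non-terminal unknown by the terminal ones. Thus the limit operator is equivalent to a triangular one, whose diagonal consists of \eqref{eq:sol} and other isomorphisms. For large $r$ the chosen points are therefore the frequencies of a Riesz basis.
\end{proof}

\subsection{}\label{ss:scale}
We now choose the coordinates and $N$. Call a plane \emph{visible} if the sum of $\varepsilon_F|F|$ over the facets of $S$ contained in it is nonzero.

In case (i) of Lemma \ref{lem:step} there is a visible plane $V$, since otherwise the divergence theorem would give $|S|=0$. The possible vectors $b_0-a_0$ span $\br^3$, so we may assume that $d$ is not parallel to $V$. Choose coordinates in which $x_1$ is constant on $V$, no facet is parallel to the other two coordinate planes, and $d$ has no zero coordinate.

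In case (ii) take the coordinate planes parallel to three facets of $\Omega$. These facets lie in visible planes, or are parallel to such. Let $V$ be a fourth facet direction of $S$. Here we can have $d\in\inter(K+K')$. If $\Omega$ is convex, write $d=(o-a)+(b-o)$ with $o\in\inter\Omega$. If $\Omega$ consists of two boxes, take for $a,b$ opposite corners of the smallest box containing $\Omega$ which both belong to $\Omega$.

Consider sums $\sigma_1+\sigma_2+\sigma_3$, where $\sigma_i$ is a combination with coefficients $0,\pm1$ of the areas of the facets orthogonal to the $i$-th axis. After a generic dilation of the axes, such a sum vanishes only if each $\sigma_i$ does. So the nonzero sums have modulus at least some $\gamma>0$, also after small further dilations. Fix $\theta>0$, small in terms of $\kappa$ and the surface area of $S$.

By Dirichlet's theorem there are arbitrarily large $N'$ such that $N'a$, $N'b$ and all vertices of $N'S$ are as close as we wish to $\bz^3$. Let $\varepsilon>0$ be small. In case (ii) dilate by $N'+\varepsilon$. In case (i) fix $\delta'\in\inter(K+K')$ and dilate the $i$-th axis by $N'+\varepsilon\delta_i'/d_i$. Thus, after a diagonal map close to the identity, there is $N=N_0$ for which \eqref{eq:jam} holds, and $Na$ and the vertices of $NS$ are within $10^{-4}$ of $\bz^3$.

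These conditions are open, so we may perturb the diagonal map. In case (i) we make all non-coordinate facet directions irrational. In case (ii) we make $V$ rational, and arrange that each rational non-coordinate facet direction has a primitive normal as long as we please. Let $\nu_V$ be the primitive normal of $V$.

We shall meet finitely many numbers $\beta$ which are integer combinations of coordinates of vertices of $S$, with coefficients bounded in terms of $\nu_V$. Perturb $N_0$ so that $N_0\beta\notin\bz$ whenever $\beta\neq0$. By Dirichlet's theorem again, let $N\to\infty$ so that $Na$, $Nb$ and the vertices of $NS$ tend, modulo $\bz^3$, to their positions for $N_0$. There is then $\eta>0$ such that each nonzero $N\beta$ has distance at least $\eta$ from $\bz$, and $C$ contains a ball of radius $\eta$. From now on ``bounded'' means bounded independently of $N$.

\subsection{}\label{ss:count}
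For a rational facet direction with primitive normal $\nu$, write the planes of the corresponding facets as $\dotprod{\nu}{x}=c_F$. Take $\varepsilon_F=1$ if $\nu$ points outwards, and put
\[
w_\nu(x)=\text{const}+\frac1{\|\nu\|}\sum_F\varepsilon_F|F|\,\lfloor Nc_F-\dotprod{\nu}{x}\rfloor .
\]
Since $S$ is balanced, this is a periodic step function of $\dotprod{\nu}{x}$. We normalize it to have mean zero. Uniformly in $x$,
\begin{equation}\label{eq:count}
n(x)=\text{const}+N^2\sum_\nu w_\nu(x)+o(N^2).
\end{equation}
Indeed, up to $O(1)$, the difference $n(x)-n(x')$ is a signed sum of the numbers of lattice points in the prisms swept by the facets of $NS$ under a bounded translation. For a rational facet, each lattice plane crossed contributes $N^2|F|/\|\nu\|+O(N)$. For an irrational facet the number is the volume plus $o(N^2)$, because the multiples of an irrational number are well-distributed modulo $1$ \cite{KuN}. These volumes cancel in each direction, as $S$ is balanced.

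Write $\sum w_\nu=u+w$, where $u$ is the contribution of the coordinate directions. By the choice of the normals we may assume that $|w|\leq\theta\gamma/10$. The values $u_0<\dots<u_k$ of $u$ are at least $\gamma$ apart. So, by \eqref{eq:count}, at least
\[
\lfloor(1-\theta)(u_i-u_{i-1})N^2\rfloor
\]
of the sets $A_j$ are equal to $\{u\geq u_i\}$. Put exactly this many in a \emph{reserve}. These sets are unions of boxes, hence good. Our system will consist of the core $C$, the other sets $A_j$ with $\min n<j\leq\max n$, and $o(N^2)$ sets drawn from the reserve when needed.

For small $\theta$ there are at most $\kappa N^2/4$ layers outside the reserve. The sum of their indicators is
\[
\text{const}+N^2(\theta u+w)+o(N^2).
\]
All but $o(N^2)$ of them are sets $\{u+w\geq t\}$, of which there are boundedly many different ones. Let $\mathcal G$ be the group of points of order dividing $\lfloor\log N\rfloor$ in the subtorus $\dotprod{\nu_V}{x}=0$. Leaving out $o(N^2)$ more layers, divide these sets into $\lfloor N^{7/4}\rfloor$ identical batches, in which all multiplicities are divisible by $2\,\#\mathcal G$.

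In each batch apply Lemma \ref{lem:moves}\ref{m:shift} to pairs of equal layers, using every $s\in\mathcal G$ equally often. This replaces the sum of the indicators by its average over $\mathcal G$. For $\nu\neq\nu_V$ the average of $w_\nu$ tends to zero uniformly. So the new sum is, up to $o(N^{1/4})$, a step function of $\dotprod{\nu_V}{x}$ with boundedly many values. Sort the batch. All but $o(N^{1/4})$ of the resulting layers are slabs, and we discard these.

So far the cost is at most $\kappa N^2/2$ and the width is $O(N^{1/4})$. \emph{Only $o(N^2)$ layers remain.} Their facets parallel to $V$ still lie on the subtori $\dotprod{\nu_V}{x}=Nc_F$.

Call a replacement \emph{cheap} if it involves boundedly many layers, including those drawn from the reserve. The rest of the construction consists of $o(N^2)$ cheap replacements, so the bounds of Lemma \ref{lem:red} will hold.

Hadwiger's invariants make sense on $\bt^3$, and vanish for unions of boxes and for slabs. Their sums over the core and the layers are initially zero, and the replacements of Lemma \ref{lem:moves} preserve these sums. So does cutting layers and translating the pieces.

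\subsection{}
The reserve supplies auxiliary layers of simple shapes. A \emph{strip} is a set $I\times\bt^2$, where $I$ is an arc.

\begin{lemma}\label{lem:tools}
After a shift of the origin by less than $10^{-3}$, one can cheaply obtain the layer $\pm R$, or its complement, for any strip $R$. In case \textup{(ii)} the same holds for any box $R$.
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:moves}\ref{m:sort},\ref{m:shift} and discard the by-products, which are unions of boxes. The reserve contains at least $\gamma N^2/2$ copies of $\{u=u_k\}=E_1\times E_2\times E_3$. If there is a visible plane orthogonal to the $i$-th axis, then $E_i$ is a proper subset of $\bt$. Its endpoints are near $0$ and at least $\eta$ apart. Boundedly many unions of translates give the set $\{x_i\in E_i\}$.

Let $E$ be whichever of $E_i$ and its complement lies near $0$, and let $x'<x''$ be its extreme points. Move the origin of this axis to $(x'+x'')/2$. If $2s=x''-x'-\eta$, then $(E+s)\cap(E-s)=[-\eta/2,\eta/2]$. So we obtain this arc or its complement. Boundedly many further applications of \ref{m:shift} give any arc centred at $0$.

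Intersections now give all boxes centred at $0$ (in case (i), all such strips), and \ref{m:shift} gives $\pm R$. The complement of $\pm R$ is a union of boundedly many sets of the same kind.
\end{proof}

\subsection{}\label{ss:pack}
We show how to absorb all the layers into the core. Suppose that the core $\Omega'$ is a convex polytope or a pair of boxes, lies within $10^{-2}$ of the origin, and contains a ball of radius bounded below. Choose a strip $R_0$ of small fixed width $\omega$, which meets the interior of $\Omega'$, such that $\pm R_0$ has distance at least $10\omega$ from the origin and from the vertices of $\Omega'$. Let $R_1,R_2$ be the strips of width $\omega$ centred at $x_1=1/10$ and $x_1=1/5$. We take $1/\omega$ to be an even integer.

By Lemmas \ref{lem:circuit} and \ref{lem:tools}, cut each layer into boundedly many pieces, each lying in a set $\pm R$, where $R$ is a strip of width $\omega$ disjoint from $-R$. There are two translations $s$ along the first axis taking $R$ to $R_2$ or to $-R_2$. For at least one of them, $2s_1$ has distance at least $1/10$ from $\bz$. Apply Lemma \ref{lem:moves}\ref{m:kill} with this $s$ to the piece and to a new layer with hole $\pm R_2$. The piece disappears. So we may assume that every layer has its hole in $\pm R_2$.

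We use the following observation. In Lemma \ref{lem:moves}\ref{m:kill}, let $B\subset\pm R$ and $|B|<|B'\cap\pm R'|$, where $R,R'$ are strips. Suppose that the hypotheses hold for every $s$ taking a point of $R$ into $\pm R'$. Then finitely many applications make $B$ empty.

To see this, take a fine symmetric grid. Let $\mathcal B$ be the set of cubes meeting $B$, and $\mathcal B'$ the set of cubes contained in $B'\cap\pm R'$, so that $\#\mathcal B<\#\mathcal B'$. Use an odd translation $\varphi$ taking a cube of $\mathcal B$ to a cube of $\mathcal B'$, and delete from $\mathcal B$ and $\mathcal B'$ all pairs matched by $\varphi$. The new $\mathcal B$ covers the new $B$, and the new $\mathcal B'$ lies in the new $B'$. Repeat until $\mathcal B$ is empty.

Apply this to each hole $B'$, with a new layer $B\subset\pm R_1$ which is a pair of strips of slightly smaller volume. The holes now have arbitrarily small total volume. Apply it again with each hole as $B$, the core as $B'$, and $R'=R_0$. All the holes disappear. Although the number of steps is not bounded, each application involves only two members and is cheap.

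What remains is a core $S'\subset\Omega'$, which is balanced and coincides with $\Omega'$ near its vertices. Its facets are parallel to $x_1=0$, or to facets of $\Omega'$ or of the layers. A Riesz basis for $S'$ is a solution of this last system. By Lemma \ref{lem:red}, $S$ reduces to $S'$.

Taking $\Omega'=C$ proves part (i) of Lemma \ref{lem:step}.

\subsection{}\label{ss:elim}
To prove part (ii), we remove all facets parallel to $V$, which we call \emph{$V$-facets}, before applying \S\ref{ss:pack}. A layer with no $V$-facets is \emph{set aside}: it stays in the system, and is not touched again in this subsection.

Choose a box $R\subset C$ of size bounded below, at positive distance from $-R$, such that $-R$ lies either inside or outside $C$. By Lemma \ref{lem:moves}\ref{m:sort} replace the core by $\Omega'=C\cap\pm R$. Now all $V$-facets belong to layers. They lie on a symmetric family of subtori, whose mutual distances are bounded below by \S\ref{ss:scale}.

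Permute the axes so that $V=\{z=\ell(y)\}$, where $x=(y,z)\in\br^2\times\br$ and the coefficients of $\ell$ have modulus at most $1$. Let $B_0$ be the cube of side $1/200$ centred at $x_0=(1/10,0,0)$. Let $\Pi$ be the plane through $x_0$ parallel to $V$, and $Q_0$ the square of side $10^{-4}$ in the $y$-plane centred under $x_0$. Rectangles in the $y$-plane always have sides parallel to the axes.

We first list some circuits of bounded length. An odd translation between small boxes is given by the multiplier $2\cos2\pi\dotprod{\lambda}{s}$ between two masks. If $2s$ is close to $\bz^3$, we pass through an intermediate position.

Next, let $T$ be a bounded convolution operator on $L^2(\br^3)$, compressed to $B_0$. After a smooth cutoff of its kernel it is given by a bounded complex multiplier $m(\lambda)$ on $\bt^3$. Apply the real multiplier $2\operatorname{Re}\big(m(\lambda)e(\dotprod{\lambda}{x_0})\big)$, then the mask $\pm(B_0+x_0)$, and then the odd translation back to $\pm B_0$. This circuit acts as $T$ on $B_0$. On $-B_0$ it acts as the conjugate of $T$ by the reflection $f\mapsto\overline{f(-\,\cdot\,)}$.

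Consider now boundedly many layers in $\pm B_0$, lying over $\pm Q_0$, with all their $V$-facets on $\pm\Pi$. A \emph{rearrangement} is the following operation. Cut off and set aside the parts outside a thin neighbourhood of $\pm\Pi$. Cut the rest along a symmetric family of rectangles. Move the pieces by odd translations which preserve $\pm\Pi$, and distribute them, without overlaps, among boundedly many new layers over $\pm Q_0$.

\begin{lemma}\label{lem:rearr}
A rearrangement is cheap, however many rectangles it uses, and the cuts create no $V$-facets.
\end{lemma}

\begin{proof}
Take a grid of mesh much smaller than $\varepsilon$. Let $Z_\varepsilon$ be the union of its cubes in $B_0$ whose centres have vertical distance less than $3\varepsilon/2$ from $\Pi$.

The layer $\pm Z_\varepsilon$ can be obtained cheaply. Start with the layer $\pm B_0$ and a hole $\pm B_1$, where $B_1$ is a larger cube of the grid near $2x_0$. Choose an unwanted cube of $B_0$ above $\Pi$. Apply Lemma \ref{lem:moves}\ref{m:kill}, matching it with the remaining cube of $B_1$ on which $z-\ell(y)$ is least. Only cubes at least as high above $\Pi$ are removed from $B_0$. Repeat this, and then proceed in the same way below $\Pi$. The hole is never exhausted, and at the end its layer is discarded. Exchanging layers and holes gives the complement of $\pm Z_\varepsilon$.

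Use this mask to cut off the outer parts. It remains to realize, on functions supported in $Z_\varepsilon$, a sum of translations of restrictions to rectangles. The indicator of a rectangle is a signed sum of indicators of four quadrants. So, writing $T_s$ for translation by $s$, the operator has the form
\[
\sum_j\pm\,T_{t_j}\1_{O+p_j},\qquad t_j,p_j\in V,
\]
where $O$ is a fixed quadrant, with vertex under $x_0$, times the $z$-axis. Put $h_j=(0,0,10j\varepsilon)$. Then the operator equals
\[
\1_{Z_{2\varepsilon}}\Big(\sum_j\pm\,T_{t_j+p_j-h_j}\Big)\1_O\Big(\sum_jT_{h_j-p_j}\Big),
\]
because the cross terms are supported at vertical distance at least $8\varepsilon$ from $\Pi$. For small $\varepsilon$ all this takes place in $B_0$. It uses only two convolutions and two masks. Pieces which pass between $B_0$ and $-B_0$ need in addition one fixed odd translation. Now apply Lemma \ref{lem:circuit}.
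\end{proof}

We use rearrangements in the following way. Suppose that we are given pairs $\pm R$ of rectangles, all translates of each other. Let them carry integer weights $m(R),m(-R)$ of modulus at most $m_0$, with total $\sigma$. Split each pair into two pairs of congruent smaller rectangles with the same weights. Represent one by its member in $R$, and the other by its member in $-R$. The representatives then carry the vectors $(m(R),m(-R))$ and $(m(-R),m(R))$, and the sum of all these vectors is $(\sigma,\sigma)$.

By Steinitz's lemma \cite{GS}, vectors in the plane of norm at most $m_0$ and with sum zero can be ordered so that all partial sums have norm at most $2m_0$. If $\sigma=0$, the pigeonhole principle therefore splits our vectors into groups with sum zero, of size bounded in terms of $m_0$. Adding $2|\sigma|$ unit vectors, we see that in general this is possible apart from $O(|\sigma|)$ vectors. We \emph{stack} each group, by moving all its representatives to the place of one of them. The weights then cancel both there and at the reflected place, and the overlap is bounded.

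For a family of layers, let $\mu$ be the function on $\pm Q_0$ which gives the sum of their indicators just below $\pm\Pi$, minus the sum just above. If $\mu=0$, then sorting the family leaves no $V$-facets. We reach this situation in four steps.

\smallskip
\emph{Step 1.} Cut the layers by a symmetric grid of small fixed rational mesh, so that each cube meets at most one sheet of our subtori. Set aside the pieces which meet none. Move each of the others, as a separate layer, over $\pm Q_0$ so that its sheets land on $\pm\Pi$. We use translations with rational $y$-components. Since the sum of the invariants $H_V$ is zero, so is the sum of the numbers $\int\mu$ for these layers. Order them so that no partial sum exceeds the largest term in modulus. That term is a small fraction of $|Q_0|$.

We merge these layers into one, taking them in turn. Given the current layer and the next one, divide $\pm Q_0$ into very small equal squares, separately for each of the two. Weight the pairs of squares on which $\mu$ is constant by its values. Stack the groups with sum zero in boundedly many new layers, sort these, and set them aside. The ungrouped rectangles, and the pairs on which $\mu$ is not constant, have small total area. So they fit side by side in a single new layer. After $o(N^2)$ such mergers, one layer contains all the $V$-facets.

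\smallskip
\emph{Step 2.} From now on $\mu$ refers to all the layers not set aside, and their pieces over a given rectangle are moved together. Consider a direction in the $y$-plane, not parallel to an axis, along which $\mu$ has jumps. Divide these jumps and their reflections into a symmetric family of segments, on each of which the jump is constant. The sum of the jumps times the lengths is a multiple of the sum of the invariants $H_{V,L}$, so it is zero.

Any finitely many positive numbers are non-negative integer combinations of arbitrarily small, rationally independent, positive numbers from their rational span. Subdivide the segments accordingly, using their horizontal extents. Then the jumps on the segments of each length have sum zero. The rectangles having these short segments as diagonals do not overlap. Weight them by the jumps and stack them, splitting each along the two halves of its diagonal.

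This removes all jumps in the given direction, and the cuts create jumps only parallel to the axes. After boundedly many repetitions $\mu$ is an integer combination of indicators of rectangles, and the number of layers is still bounded.

\smallskip
\emph{Step 3.} Write $\mu=\sum m_i\1_{I_i\times I_i'}$ and consider Dehn's invariant \cite{Dehn}
\[
\tau=\sum m_i\,|I_i|\otimes|I_i'|\in\br\otimes_\bq\br .
\]
We know that $\sum m_i|I_i||I_i'|=0$. But $\tau$ may be nonzero, and rearrangements of these rectangles do not change it.

The side lengths lie in a rational vector space of bounded dimension. Indeed, up to the end of Step 1, all facets meeting $\pm\Pi$ which bound the pieces of $\mu$ lie in rational translates of boundedly many planes. So the coordinates of the vertices of $\mu$ span a space of bounded dimension. Each repetition in Step 2 enlarges this space only by multiplying it by boundedly many constants determined by the slopes.

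Hence $\tau$ is a sum of boundedly many terms
\[
[\alpha,\beta]=\alpha\otimes\beta-1\otimes\alpha\beta .
\]
For rational $q\neq0$ and $q'$ we have $[\alpha,\beta]=[q(\alpha-q'),\beta/q]$. So for any $\rho$ with $1/\rho\in\mathbb N$, however small, each term can be written as
\begin{equation}\label{eq:gen}
\rho a\otimes\rho b-\rho c\otimes\rho d,\qquad a,b,c,d\in[1,4],\quad ab=cd.
\end{equation}
(From here on $a,b,c,d$ denote numbers.) We remove these terms by the next lemma, which is proved in \S\ref{ss:wedge}. An \emph{exponential space} is a finite direct sum of subspaces of $L^2([0,1]^3)$ spanned by exponentials with integer frequencies.

\begin{lemma}\label{lem:wedge}
Let $a,b,c,d\in[1,4]$, $ab=cd$. There are rectangles $F_i,F_i'$, with $F_1=[0,a]\times[0,b]$, $F_1'=[0,c]\times[0,d]$ and $F_i=F_i'$ for $i>1$, and numbers $h,h'$, with the following property. Put
\[
X_i=\{y\in F_i,\ -h<z<\ell(y)+h\},\qquad X_i'=\{y\in F_i',\ \ell(y)+h'<z<2h\},
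\]
where the top and bottom of each set do not meet. Then there is an isomorphism
\[
\bigoplus L^2(X_i)\oplus\bigoplus L^2(X_i')\longrightarrow\bigoplus L^2(F_i'\times[-h,2h])\oplus\cE,
\]
where $\cE$ is an exponential space, which is formed by sums and compositions from indicators of boxes and bounded convolution operators with compactly supported kernels. The numbers of summands and of operations, and the sizes of all sets and supports, are bounded in terms of $\ell$ only.
\end{lemma}

Suppose that $\tau\neq0$. Then some layer is not symmetric, since otherwise $\mu$ would be odd. This layer contains a ball, away from $\pm\Pi$, whose reflection it misses. Using symmetric masks and odd translations, we can cut from this ball a small box $Y$, without its reflection, and put it anywhere in $\pm B_0$. We also obtain the complement of $Y$, by using such a box to fill one half of the hole $\pm Y$ as in Lemma \ref{lem:moves}\ref{m:kill}. So single small boxes are available as masks.

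Since $\mu\neq0$ and $\int\mu=0$, there are $V$-facets of both orientations. Near a generic point of such a facet its layer is a half-space. For small $\rho$ and each term \eqref{eq:gen}, we can therefore cut out translates of all the sets $\rho X_i$ and $\rho X_i'$, and move them to $x_0+\rho X_i$ and $x_0+\rho X_i'$ as separate layers. This subtracts the term from $\tau$.

The isomorphism of Lemma \ref{lem:wedge}, scaled by $\rho$, acts inside $B_0$ and is a circuit of bounded length. Since $1/\rho$ is an integer, multipliers with values $0,1$ map the summands of the scaled $\cE$ isomorphically onto spectral subspaces. By Lemma \ref{lem:circuit} the extracted layers may be replaced by boxes, and discarded.

Their total Hadwiger invariants are zero. Indeed, $X_i'$ is a box minus a set of the same form as $X_i$, and the invariants of such a set are proportional to the area of its base. The edge invariants cancel between opposite edges or opposite facets, and opposite side facets differ in area by a fixed multiple of the base area.

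\smallskip
\emph{Step 4.} Now $\tau=0$. Divide $\pm Q_0$ symmetrically into rectangles on which $\mu$ is constant. Subdivide them so that the widths come from a rationally independent set, and likewise the heights. Since $\tau=0$, the values of $\mu$ on the rectangles of each shape have sum zero. Stack them and sort the layers.

No $V$-facets remain, and all new facets are parallel to coordinate planes. So \S\ref{ss:pack} gives a framed, balanced $S'$ whose facet directions are among those of $S$ and do not include $V$. This proves part (ii) of Lemma \ref{lem:step}, subject to Lemma \ref{lem:wedge}.

\subsection{}\label{ss:wedge}
We prove Lemma \ref{lem:wedge} for all $a,b,c,d$ at once. Thus an operator will mean a family of operators, indexed by these parameters and possibly by others, with the supremum norm. Let $\cA_n$ be the closed algebra of such families on $L^2(\br^n)$ generated by the indicators of the half-spaces $\{x_i>0\}$, and by families of convolutions with uniformly bounded norms and supports. We use the same symbol for matrices over $\cA_n$. It suffices to find a unitary map in $\cA_3$ between the two spaces of the lemma. A close approximation by generators, followed by the projection onto the target, then has the required form.

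The algebra contains indicators of boxes, and hence continuous functions on a box. It also contains the operators
\begin{equation}\label{eq:band}
f\longmapsto\sum_\xi\dotprod{f}{\1_B\,\phi_\xi e_\xi}\,\1_{B'}\,\phi'_\xi e_\xi,
\end{equation}
where $B,B'$ are boxes, each unit ball contains boundedly many $\xi$, and $\phi_\xi,\phi_\xi'$ are uniformly smooth. For constant $\phi_\xi,\phi_\xi'$ this is a convolution, with a smoothly truncated kernel, between two indicators. The general case follows by expanding them in Fourier series on a larger box. In particular, matrices between Fourier bases of boxes which connect only frequencies at bounded distance belong to the algebra. We call these, and their norm limits, \emph{band operators}.

A \emph{row space} is a space $\bigoplus_sL^2(I_s)\otimes e_{\eta_s}$ inside a finite sum of $L^2$ spaces of rectangles. Here the $e_{\eta_s}$ are members of the Fourier bases in the variable $y_2$, and the $I_s$ are uniformly bounded intervals of length at least $1$. A matrix between row spaces belongs to $\cA_2$ if its entries form a family in $\cA_1$ and connect only rows with $\eta_s$ at bounded distance. This is checked on the generators, as for \eqref{eq:band}.

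Let $\cF$ be the sum of the $L^2$ spaces of $F_1$ and of four extra rectangles, of dimensions $a\times b$, $a\times d$, $c\times b$ and $c\times d$. Define $\cF'$ in the same way from $F_1'$. We construct a unitary band operator $U:\cF\to\cF'$.

List the points of $a^{-1}\bz$ and $c^{-1}\bz$ together, with multiplicity, in increasing order as $\xi_r$. List those of $b^{-1}\bz$ and $d^{-1}\bz$ as $\eta_s$. The Fourier bases of the extra rectangles are then indexed by the pairs $(r,s)$. Put
\[
n_{rs}=1+\lfloor ab\,\xi_{r+1}\eta_{s+1}\rfloor-\lfloor ab\,\xi_r\eta_{s+1}\rfloor-\lfloor ab\,\xi_{r+1}\eta_s\rfloor+\lfloor ab\,\xi_r\eta_s\rfloor\geq0 .
\]
For fixed $s$, the sum of $n_{rs}$ over the $\xi_r$ in an interval $I$ equals $l_s|I|+O(1)$, where
\[
l_s=a+c+ab(\eta_{s+1}-\eta_s).
\]
Let $\mathcal R$ be a row space whose $s$-th row has length $l_s$ and frequency near $\eta_s$. Divide the Fourier basis of this row, in order, into groups of $n_{rs}$ vectors with frequencies $\xi_r+O(1)$.

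The points of $a^{-1}\bz$ divide the indices $r$ into runs, and those of $b^{-1}\bz$ divide the indices $s$. At the corners of a product of two runs, $ab\,\xi\eta$ is an integer. So the sum of $n_{rs}$ over this product is the number of its pairs $(r,s)$ plus one. This is the number of basis vectors of $\cF$ belonging to it, the additional one coming from $F_1$. Matching the vectors gives a unitary band operator $\Gamma:\cF\to\mathcal R$. Since $ab=cd$, we get $\Gamma':\cF'\to\mathcal R$ in the same way. Put $U=\Gamma'^{-1}\Gamma$.

We claim that, after adding the same rectangles to $\cF$ and $\cF'$ and extending $U$ by the identity, $U$ is homotopic through unitaries in $\cA_2$ to an operator $U_1$ of the following kind. It is a finite product of unitaries between row spaces, each of which either commutes with multiplication by $y_1$, or translates each row in the variable $y_1$.

For each run of indices $s$, the operator $\Gamma$ maps boundedly many rows of $\cF$ onto rows of $\mathcal R$ with the same total length. Let $\Gamma_0$ be the map which lays the former end to end and cuts the result into the latter. It is of the required kind, and is homotopic to a band operator.

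To verify the last statement it is enough to consider one cut,
\[
L^2[0,l+l']\to L^2[0,l]\oplus L^2[l,l+l'],\qquad l,l'\geq1.
\]
Regard the three intervals as circles. Let $Y(t)$, $|t|\leq1/2$, be a smooth path of $2\times2$ unitary matrices, constant near its ends, from the identity to the transposition $Y_1$. Before cutting, apply to the pair $(f(t),f(l+t))$ the matrix $Y(t)$ for $t<0$, and $Y_1Y(t)$ for $t>0$. This operator is homotopic to the identity, by contracting each half of the path to its outer end. The composition is a sum of local translations between circles with smooth coefficients, and hence a band operator.

Thus $\Gamma_0^{-1}\Gamma$ is homotopic to a family of unitary band operators, one for each run. Ordering the bases by frequency, we view it as an element of $\ell^\infty(\mathcal J\times\bz)\rtimes\bz$, where $\mathcal J$ indexes the runs and the parameters. By the Pimsner--Voiculescu exact sequence \cite{PV}, the group $K_1$ of this algebra is $\ell^\infty(\mathcal J,\bz)$, and the class of a unitary is the family of Fredholm indices of its compressions to a half-line. So, after adding identity summands, our family is homotopic to multiplication by functions $e(k_jy_1/a)$ on the rows of $F_1$, with bounded integers $k_j$. This commutes with $y_1$. The same argument applies to $\Gamma'$, and the claim follows.

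The construction of $U$ is symmetric in the two variables, since it only matches basis vectors through the $n_{rs}$ places belonging to each $(r,s)$. So $U$ is also homotopic to an operator $U_2$ of the analogous kind for columns and $y_2$.

For a linear form $m$ on $\br^2$ and an operator $W$ in the variable $y$, let $W^m$ be the operator which applies $W$ on every plane $z-m(y)=\text{const}$. This maps $\cA_2$ into $\cA_3$. Put $\mathcal H=\cF\otimes L^2(\br)$. Consider unitaries $W$ on $\mathcal H$ which commute with vertical translations and move supports a bounded distance. Call $W$ \emph{removable} if there is a unitary $\Theta:\mathcal H\to\mathcal H\oplus\cE$ in $\cA_3$, with $\cE$ an exponential space, having two properties. On functions supported far enough below, $\Theta$ is the identity. On functions supported far enough above, $\Theta$ is $W$ followed by a fixed vertical translation. Products of removable operators are removable.

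If $W_t$, $0\leq t\leq1$, is a path of unitaries in $\cA_2$ starting at the identity, then $W_1^m$ is removable. One lets $\Theta$ act as $W_t$ on the plane $z-m(y)=t$, extending the path by constants.

Next let $\ell'(y)=\ell(0,y_2)$. We show that $(U_1^{\ell'})^{-1}U_1^\ell$ is removable. If a factor $W$ of $U_1$ commutes with $y_1$, then $W^\ell=W^{\ell'}$. If $W$ translates rows, then in the coordinates $y$ and $z'=z-\ell'(y)$ the operator $(W^{\ell'})^{-1}W^\ell$ acts on the $s$-th row by $f(z')\mapsto f(z'+t_s)$, with bounded $t_s$. Our operator is a product of conjugates of these by unitaries in $\cA_3$ which move supports a bounded distance. So it is enough to construct $\Theta$ for one of them, on its own row space. Adding a constant, we assume that $t_s\geq1$.

We use a smooth rotation, as in the local bases of Coifman and Meyer \cite{CM}. Let $\vartheta$ be smooth, equal to $0$ on $(-\infty,0]$ and to $\pi/2$ on $[1,\infty)$. The formulas
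\[
\begin{aligned}
g(z')&=\cos\vartheta(z')\,f(z')+\sin\vartheta(z')\,f(z'+t_s),&&z'\in\br,\\
g^*(z')&=\sin\vartheta(z')\,f(z')-\cos\vartheta(z')\,f(z'+t_s),&&0<z'<t_s,
\end{aligned}
\]
define a unitary map $L^2(\br)\to L^2(\br)\oplus L^2(0,t_s)$. Its first component belongs to $\cA_3$ and has the required behaviour far below and far above.

Expand $g^*$ in the Fourier basis of the row and in the exponentials with frequencies $(\bz+\frac12)/t_s$. The coefficients are inner products of $f$ with exponentials multiplied by the smooth window $\sin\vartheta(z')\cos\vartheta(z'-t_s)$. Each unit ball contains boundedly many of the frequencies. So they can be mapped injectively, with bounded displacement, into finitely many copies of $\bz^3$. This turns the second component into an operator of the form \eqref{eq:band} onto an exponential space, as required.

In the same way $(U_2^0)^{-1}U_2^{\ell'}$ is removable. Hence so is
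\[
(U^0)^{-1}U^\ell=(U^{-1}U_2)^0\cdot(U_2^0)^{-1}U_2^{\ell'}\cdot(U_2^{-1}U_1)^{\ell'}\cdot(U_1^{\ell'})^{-1}U_1^\ell\cdot(U_1^{-1}U)^\ell .
\]
Let $\Theta$ correspond to this operator, and consider the unitary
\[
(U^0\oplus\operatorname{Id})\,\Theta:\ \mathcal H\to\big(\cF'\otimes L^2(\br)\big)\oplus\cE .
\]
For large $h$ it maps the functions supported in $\{z<-h\}$ onto those supported in $\{z<-h\}$. It also maps those supported in $\{z>\ell(y)+h\}$ onto those supported in $\{z>\ell(y)+h'\}$, where $h-h'$ is a constant. Taking orthogonal complements, it maps $\bigoplus L^2(X_i)$ onto
\[
\bigoplus L^2\big(\{y\in F_i',\ -h<z<\ell(y)+h'\}\big)\oplus\cE .
\]
Adding the identity on $\bigoplus L^2(X_i')$ gives the required unitary. This proves Lemma \ref{lem:wedge}, and with it Theorem \ref{thm:main}.

\section{Remarks}

1.\ Local convexity was used only in \S\ref{ss:red}, to produce the polynomial $P$ and a convex core. We do not know how to dispense with it. Any balanced polyhedron acquires this property when it is enclosed in the convex hull of four additional, arbitrarily small cubes.

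2.\ The proof is three-dimensional. In higher dimensions, invariants of Dehn's type arise also on the lower-dimensional faces of a facet, and Lemma \ref{lem:wedge} does not remove them. We make no claim for $d\geq4$, and we have not discussed whether the balance condition is necessary.

3.\ The argument involves many successive perturbations, and gives no useful estimate for the Riesz bounds or for the separation of the frequencies.

\end{document}
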